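\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\cF{{\mathcal F}}

\begin{document}
\title[The conditional law for the interface SDE]{On the conditional law of solutions to the interface SDE on a star graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the law of a solution to the interface SDE on a star graph with three or more rays, given the driving Brownian motion. This law is given by an explicit limit formula. It is singular and has an exact dimension strictly between $0$ and $1$. For two solutions which are independent given the driving Brownian motion, we find the asymptotic probability of being close and the dimension of the set of common zeros. Contrary to a statement of Hajri and Arnaudon, their rays are not independent. They satisfy an exact identity instead, which is an equality case in a sharp quantitative form of Tsirelson's theorem.
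\end{abstract}
\maketitle

\section{Introduction and main results}

Walsh Brownian motion (WBM) \cite{Wa,BPY} lives on $N$ half lines glued at their origin. Its distance to the origin is a reflected Brownian motion, and each excursion picks the $i$-th half line with probability $p_i$. A single Brownian motion represents all the martingales of its filtration. Nevertheless Tsirelson \cite{T} proved the following.

\begin{theorem}\label{tsi}
For $N\ge3$, there is no WBM in a filtration generated by finitely or countably many independent Brownian motions.
\end{theorem}

Barlow, \'Emery, Knight, Song and Yor \cite{BEKSY} explained this by showing that a Brownian filtration reveals at most one binary choice just after a last passage time.

The interface SDE of Hajri and Raimond \cite{HR} asks a WBM $X$ to follow, on the $i$-th ray, the $i$-th coordinate of a Brownian motion $W$ in $\mathbb R^N$. For $N=2$ the solution is a function of $W$ \cite{P,LR,HR}. For $N\ge3$ it is not, and one would like to know what $W$ says about $X$.

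Hajri and Arnaudon \cite{HA} studied this question through two solutions which are independent given $W$. Their main result \cite[Theorem 1.5]{HA} has three parts. The first computes, through a martingale, the mean distance between the solutions at time $t$. The second says that their positions and their last zeros are a.s.\ different. The third says that their rays are independent, or equivalently that the ray of $X_t$ is independent of $W$ \cite[Corollary 1.6]{HA}. Finding the conditional law of $X_t$ given $W$ is their first open problem.

The third part is not correct. In this paper we replace it by an exact identity, give a sharp quantitative form of the second part, and describe the conditional law.

\subsection{Notations}

The star graph $G$ is the union of rays $E_i=e_i([0,\infty[)$, $1\le i\le N$, which meet only at $0=e_i(0)$. It carries the geodesic distance $d$, and each $e_i$ is an isometry. We write $|x|=d(x,0)$, $E_i^*=E_i\setminus\{0\}$, and $\varepsilon(x)=i$ for $x\in E_i^*$. Closed balls are denoted by $B(x,r)$, and $B_r=B(0,r)$. The weights $p_i>0$ have sum $1$. An $(\cF_t)$-WBM is a WBM which has the Markov property with respect to $(\cF_t)$. Filtrations satisfy the usual conditions.

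Let $\mathcal D$ be the set of continuous functions $f$ on $G$ such that each $f\circ e_i$ is $C^2$ on $[0,\infty[$ with bounded derivatives, and $\sum_ip_i(f\circ e_i)'(0)=0$.

\begin{definition}
A solution of the interface SDE $(I)$ consists of an $(\cF_t)$-Brownian motion $W$ in $\mathbb R^N$ and a continuous adapted process $X$ on $G$ such that, for all $f\in\mathcal D$,
$$f(X_t)=f(X_0)+\sum_{i=1}^N\int_0^tf'(X_s)1_{\{X_s\in E_i\}}dW^i_s+\frac12\int_0^tf''(X_s)ds.$$
The Wiener coupling $(X,Y,W)$ consists of two solutions $(X,W)$ and $(Y,W)$, in a common filtration, which are independent given $W$.
\end{definition}

We use two facts from \cite{HR}, both recalled in \cite{HA}.
\begin{itemize}
\item[(F1)] For each $x\in G$ there is a solution with $X_0=x$, its law $Q_x$ is unique, and $X$ is an $(\cF_t)$-WBM. It can be realized by setting $dW^i=1_{\{X\in E_i\}}dB^X+1_{\{X\notin E_i\}}dV^i$, where $B^X$ is the martingale part of $|X|$ and $V$ is a Brownian motion independent of $X$.
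\item[(F2)] In the Wiener coupling $(X,Y)$ is a Feller process, and from any starting points $X$ and $Y$ meet in finite time a.s.
\end{itemize}
By uniqueness, these laws have the Brownian scaling property. Let $L^X=|X|-|X_0|-B^X$ be the local time of $X$ at $0$. The Freidlin--Sheu formula \cite{FS} gives
\begin{equation}\label{fs}
d\big(|X_t|1_{\{X_t\in E_i\}}\big)=1_{\{X_t\in E_i\}}dW^i_t+p_i\,dL^X_t .
\end{equation}
In particular $|X|$ has the same increments as $W^i$ while $X$ stays in $E_i^*$. Finally, $g^X_t$ is the last zero of $X$ before $t$, and $R^i_t=W^i_t-\min_{[0,t]}W^i$.

\subsection{Main results}

Set
$$c_i=\frac{1-p_i}{p_i},\qquad \Delta_i(z)=1+\cos\frac{\pi z}2+c_i\sin\frac{\pi z}2,\qquad \Theta(z)=\sum_{i=1}^N\frac1{\Delta_i(z)}.$$
On $[0,1]$ each $\Delta_i$ is positive and strictly concave, so $\Theta$ is strictly convex. Also $\Theta(0)=N/2$, $\Theta(1)=1$ and $\Theta'(1)=\frac\pi2\sum_ip_i^2>0$. Hence for $N\ge3$ there is a unique $\beta\in\,]0,1[$ with
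$$\Theta(\beta)=1.$$
Moreover $\Theta>1$ on $[0,\beta[$ and $\Theta'(\beta)<0$. If all $p_i=1/N$, then
$$\beta=\frac4\pi\arctan\frac{N-2}N.$$

\begin{theorem}\label{main}
Assume $N\ge3$. Let $(X,Y,W)$ be the Wiener coupling with $X_0=Y_0=0$, and let $t>0$.
\begin{itemize}
\item[(i)] Given $\varepsilon(X_t)=\varepsilon(Y_t)=i$, the variable $|X_t|\wedge|Y_t|$ has the law of $|W^1_t|$.
\item[(ii)] There is $C\in\,]0,\infty[$, depending only on the weights, such that
$$\PP\big(d(X_t,Y_t)\le r\big)\sim C\,(r/\sqrt t)^{\beta}\qquad(r\to0).$$
The set $\{s:X_s=Y_s=0\}$ has Hausdorff dimension $(1-\beta)/2$ a.s.
\item[(iii)] We have
$$\sum_{i=1}^N\PP\big(\varepsilon(Y_t)=i\mid\varepsilon(X_t)=i\big)=2.$$
If all $p_i=1/N$, then $\PP(\varepsilon(X_t)=i,\varepsilon(Y_t)=j)$ equals $\frac2{N^2}$ for $i=j$ and $\frac{N-2}{N^2(N-1)}$ for $i\ne j$.
\end{itemize}
\end{theorem}

Parts (i) and (iii) together give back the mean distance found in \cite{HA}. Independent rays would make the sum in (iii) equal to $1$.

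One can also see directly that independence fails. On $\{\varepsilon(X_t)=i\}$ we have $|X_t|=W^i_t-W^i_{g^X_t}\le R^i_t$. If $\varepsilon(X_t)$ were independent of $W$, both sides would have the integral $p_i\sqrt{2t/\pi}$ over this event, so they would be equal on it. This would give $\PP(X_t=Y_t)=\sum_ip_i^2>0$, against the second part of \cite[Theorem 1.5]{HA}. The proof in \cite{HA} treats $\{g^X_t<g^Y_t\}$ as an event of the past at time $g^Y_t$, but this event also requires $X$ to avoid $0$ on $[g^Y_t,t]$.

We now turn to the conditional law. For a solution started from $0$, take a regular conditional law of the path $X$ given $W$. Let $\mu_s$ be its marginal at time $s$, and let $m_i(s)=\mu_s(E_i^*)$. For $0\le x<R^i_t$, put
$$\sigma^i_{t,x}=\sup\{s\le t:W^i_t-W^i_s=x\}.$$
For $r>0$ and a finite word $\mathbf u=i_1\cdots i_n$ on $\{1,\dots,N\}$, put $p_{\mathbf u}=p_{i_1}\cdots p_{i_n}$. Define $\tau_\emptyset=0$, $\tau_{\mathbf ui}=\inf\{s>\tau_{\mathbf u}:W^i_s=W^i_{\tau_{\mathbf u}}-r\}$, and
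$$m^r_i(s)=\sum_{\mathbf u}p_{\mathbf ui}\,1_{\{\tau_{\mathbf u}\le s<\tau_{\mathbf ui}\}}.$$

\begin{theorem}\label{law}
Assume $N\ge3$, and let $t>0$.
\begin{itemize}
\item[(i)] For all $i$ and $x\ge0$,
$$\mu_t\big(e_i(]x,\infty[)\big)=1_{\{x<R^i_t\}}\,m_i(\sigma^i_{t,x})=\lim_{r\to0}1_{\{x<R^i_t\}}\,m^r_i(\sigma^i_{t,x}),$$
where the limit holds in $L^2$.
\item[(ii)] There is a constant $\delta$, depending only on the weights, such that a.s.
$$\lim_{r\to0}\frac{\log\mu_t(B(x,r))}{\log r}=\delta\qquad\text{for $\mu_t$-a.e. }x.$$
It satisfies
$$0<\beta\le\delta\le1-\frac2\pi\sum_{i=1}^Np_i^2<1.$$
In particular $\mu_t$ has no atoms and is singular with respect to the length measure.
\end{itemize}
\end{theorem}

Theorem \ref{main} (iii) says that $\sum_i\EE[m_i(t)^2]/p_i=2$. No Brownian motion can do better, whatever its relation to the WBM.

\begin{theorem}\label{ineq}
Let $X$ be an $(\cF_t)$-WBM started from $0$. Let $W$ be any $(\cF_t)$-Brownian motion, of finite or countable dimension. Then for all $t>0$,
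$$\sum_{i=1}^N\frac1{p_i}\,\EE\Big[\PP\big(\varepsilon(X_t)=i\mid W\big)^2\Big]\le2.$$
For every $N\ge2$ and all weights, equality holds for the interface SDE.
\end{theorem}

If $\varepsilon(X_t)$ is a function of $W$, the left side equals $N$. So this is a sharp quantitative form of Theorem \ref{tsi}, and Section \ref{erase} contains a short proof of that theorem.

\textbf{The case $N=2$.} Here $X=Y$, so parts (i) and (iii) of Theorem \ref{main} still hold. The exponents become $\beta=\delta=0$.

\smallskip
Let us describe the proofs. The idea of perturbing $W$ and comparing the last zeros of two copies of $X$ comes from \cite{T,BEKSY}. Our perturbation is different: instead of adding noise, we erase short time intervals. Proposition \ref{zero} reworks the argument of \cite{HR,HA} on the local time of the distance, and we do not rely on the main theorem of \cite{HA}.

The exponent $\beta$ comes from a linear equation for the position of $Y$ at the last zero of $X$. The pair is related in \cite{HR} to an obliquely reflected Brownian motion in a quadrant, and for equal weights $1-\beta$ is the parameter of Varadhan and Williams \cite{VW} for that process. In Section \ref{dim} we identify $1-\delta$ as a relative entropy rate, using Barron's form of the Shannon--McMillan--Breiman theorem \cite{Ba}.

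\section{Proofs}

\subsection{Erasing the upcrossings}\label{erase}

Let $X$ and $W$ be as in Theorem \ref{ineq}, and fix $r>0$. Put $\zeta_0=\tau_0=0$ and, for $k\ge1$,
\begin{align*}
\alpha_k&=\inf\{s>\zeta_{k-1}:|X_s|=r\},&\iota_k&=\varepsilon(X_{\alpha_k}),\\
\zeta_k&=\inf\{s>\alpha_k:X_s=0\},&\tau_k&=\tau_{k-1}+\zeta_k-\alpha_k.
\end{align*}
We keep only the intervals $[\alpha_k,\zeta_k]$. For $u\in[\tau_{k-1},\tau_k[$, set
$$\gamma(u)=\alpha_k+u-\tau_{k-1},\qquad J_u=\iota_k,\qquad \widehat W_u=\int_0^{\gamma(u)}1_{\bigcup_l]\alpha_l,\zeta_l]}(s)\,dW_s.$$
By L\'evy's characterization, $\widehat W$ is a Brownian motion in the filtration $(\cF_{\gamma(u)})$, to which $J$ is adapted. Define elements $\phi^r_i$ and $\phi_i$ of $L^2$ of the Wiener measure by
$$\PP(J_t=i\mid\widehat W)=\phi^r_i(\widehat W),\qquad\PP(\varepsilon(X_t)=i\mid W)=\phi_i(W).$$

\begin{lemma}\label{key}
We have $\sum_i\|\phi^r_i\|^2/p_i\le2$. Moreover $\phi_i^r\to\phi_i$ weakly as $r\to0$.
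\end{lemma}

\begin{proof}
Take a regular conditional law of $(J,(\tau_k))$ given $\widehat W$, and use it to define $\pi_i(u)=\PP(J_u=i\mid\widehat W)$ for all $u$. The process $\pi_i$ is right continuous. It is adapted to the filtration of $\widehat W$, because the increments of $\widehat W$ after $u$ are independent of $\cF_{\gamma(u)}$. Optional processes of a Brownian filtration are predictable, so $\pi_i(u)$ is, up to indistinguishability, a Borel function of $(u,\widehat W_{\cdot\wedge u})$. Hence $\pi_i(\tau_{k-1})$ is $\cF_{\zeta_{k-1}}$-measurable.

Let $(J',(\tau'_k))$ be drawn from the same conditional law, independently of everything else given $\widehat W$. Let $g$ be the largest $\tau_k\le t$, and $g'$ the largest $\tau'_k\le t$. If $g'\le g$, then $J'_t=J'_g$. By symmetry,
$$\|\phi^r_i\|^2=\PP(J_t=J'_t=i)\le2\,\PP(J_t=i,\ J'_g=i)=2\,\EE\big[1_{\{J_t=i\}}\pi_i(g)\big].$$
By the strong Markov property, $\iota_k$ has law $(p_i)$ and is independent of $\cF_{\zeta_{k-1}}\vee\sigma(\zeta_k-\alpha_k)$. Therefore
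$$\EE\big[1_{\{J_t=i\}}\pi_i(g)\big]=\sum_k\EE\big[1_{\{\iota_k=i\}}\pi_i(\tau_{k-1})1_{\{\tau_{k-1}\le t<\tau_k\}}\big]=p_i\,\EE[\pi_i(g)].$$
Since $\sum_i\pi_i=1$, the first claim follows.

On the erased intervals $|X|\le r$. So the erased time in any bounded interval tends to $0$ with $r$. Thus $\widehat W\to W$ locally uniformly in probability, and $J_t=\varepsilon(X_{\gamma(t)})\to\varepsilon(X_t)$ a.s. For $F$ bounded and continuous, we get
$$\langle\phi^r_i,F\rangle=\EE\big[1_{\{J_t=i\}}F(\widehat W)\big]\longrightarrow\langle\phi_i,F\rangle.$$
Such functions $F$ are dense and $0\le\phi_i^r\le1$, which proves the second claim.
\end{proof}

The inequality in Theorem \ref{ineq} follows by weak lower semicontinuity of the norm. The equality is proved in Proposition \ref{zero}.

\subsection{Transport along the rays}\label{transport}

Let $(X,W)$ be a solution with any starting point. For $s\le t$, put $a=W^i_s-\min_{[s,t]}W^i$ and $b=W^i_t-\min_{[s,t]}W^i$. Almost surely, for all $s\le t$, all $i$ and all $y>0$,
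\begin{equation}\label{tr}
X_s=e_i(a+y)\iff X_t=e_i(b+y).
\end{equation}
Indeed, from $e_i(a+y)$ the process follows $W^i$ on $[s,t]$ without reaching $0$. Conversely, if $X_t\in E_i^*$ and $g^X_t\ge s$, then $|X_t|=W^i_t-W^i_{g^X_t}\le b$.

Now let $X_0=0$. If $x<R^i_t$, apply \eqref{tr} with $s=\sigma^i_{t,x}$, for which $a=0$ and $b=x$. If $x\ge R^i_t$, apply it with $s=0$. This proves the first equality in Theorem \ref{law} (i).

The process $(\mu_s)$ is weakly continuous and adapted to $W$. So $m_i(s)$ is a Borel function of $(s,W_{\cdot\wedge s})$. By scaling, its law does not depend on $s>0$. The time $t-\sigma^i_{t,x}$ is a hitting time for the Brownian motion $(W_t-W_{t-u})_{u\le t}$. By the strong Markov property of the latter,
\begin{equation}\label{back}
\text{on $\{x<R^i_t\}$, given $\sigma^i_{t,x}=s$, the path $W|_{[0,s]}$ is Brownian.}
\end{equation}
Put $q_i=\EE[m_i(t)^2]=\PP(\varepsilon(X_t)=\varepsilon(Y_t)=i)$. We obtain
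$$\PP\big(X_t,Y_t\in e_i(]x,\infty[)\big)=\EE\big[1_{\{x<R^i_t\}}m_i(\sigma^i_{t,x})^2\big]=q_i\,\PP(R^i_t>x).$$
Since $R^i_t$ has the law of $|W^1_t|$, Theorem \ref{main} (i) is proved.

\subsection{The last zeros}

Let $(X,Y,W)$ be the Wiener coupling started from $0$. Let $T$ be an independent exponential time with mean $2$, and put $g=g^X_T$.

\begin{lemma}\label{exit}
\leavevmode
\begin{itemize}
\item[(a)] The variables $Y_g$, $\varepsilon(X_T)$ and $(T-g,|X_T|)$ are independent. We have $\PP(Y_g\in A)=\EE\int_0^T1_A(Y_s)dL^X_s$, and $(T-g,|X_T|)$ has the density
$$e^{-u/2}\,x\,(2\pi u^3)^{-1/2}e^{-x^2/2u},\qquad u,x>0.$$
In particular $|X_T|$ is exponential with mean $1$.
\item[(b)] Given these three variables, and for $j\neq\varepsilon(X_T)$, the process $(W^j_{g+u}-W^j_g)_{u\le T-g}$ is a Brownian motion.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the compensation formula for the excursions of the $(\cF_t)$-WBM $X$, applied to the predictable process $1_A(Y)$; see \cite[Chapter XII]{RY} and \cite{BPY}.

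For (b), fix $T=t$ and let $g_n$ be the first multiple of $2^{-n}t$ after $g$. For $s<t$, the event $\{g_n=s,\ \varepsilon(X_t)=i\}$ depends only on $\cF_s$ and on the increments of $W^i$ after $s$. On this event, so do $g$, $Y_g$ and $|X_t|$. The increments of $W^j$ after $s$ are independent of all this for $j\ne i$. It remains to let $n\to\infty$.
\end{proof}

\begin{proposition}\label{zero}
For $N\ge2$ we have $\sum_iq_i/p_i=2$. For $N\ge3$ we also have $Y_g\ne0$ a.s.
\end{proposition}

\begin{proof}
Let $\varrho=(|X|^2+|Y|^2)^{1/2}$. The function $(\eta+x^2+y^2)^{1/2}$ is convex and has zero normal derivative on the axes. Its Laplacian is at least $(\eta+x^2+y^2)^{-1/2}$. Apply It\^o's formula to $(|X|,|Y|)$, whose martingale parts are orthogonal when the rays differ, and let $\eta\to0$. This gives
\begin{equation}\label{int}
\EE\int_0^T1_{\{\varepsilon(X_s)\ne\varepsilon(Y_s)\}}\frac{ds}{\varrho_s}\le2\,\EE[\varrho_T]<\infty.
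\end{equation}

Put $x^i=|X|1_{\{X\in E_i\}}/p_i$, define $y^i$ likewise from $Y$, and let $D=\sum_i|x^i-y^i|$. By Theorem \ref{main} (i), whose proof is valid for $N\ge2$,
\begin{equation}\label{mean}
\EE[D_T]=\sum_i\EE\big[x^i_T+y^i_T-2\,x^i_T\wedge y^i_T\big]=2N-2\sum_i\frac{q_i}{p_i}.
\end{equation}
Near a time where $D>0$, $|X|\le|Y|$ and $Y\in E_j^*$, we have $D=y^j-x^j+\sum_{i\ne j}x^i$. By \eqref{fs} and symmetry, on $\{D>0\}$,
$$dD=dM+(N-2)(dL^X+dL^Y),$$
where $M$ is a martingale with $d\langle M\rangle\le C1_{\{\varepsilon(X)\ne\varepsilon(Y)\}}ds$.

Let $\psi_r$ be a convex $C^2$ function which vanishes on $[0,r]$, with $\psi_r'=1$ on $[2r,\infty[$ and $\psi''_r\le2/r$. When the rays differ we have $D\ge\varrho$, and so $\psi_r''(D)\le4\varrho^{-1}1_{\{\varrho\le2r\}}$. By \eqref{int}, the second order term in It\^o's formula for $\psi_r(D)$ tends to $0$ in $L^1$. Letting $r\to0$ and using Lemma \ref{exit} (a), we find
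$$\EE[D_T]=2(N-2)\,\EE\int_0^T1_{\{Y_s\ne0\}}dL^X_s=2(N-2)\,\PP(Y_g\ne0).$$
Comparing with \eqref{mean} gives
$$\sum_i\frac{q_i}{p_i}=2+(N-2)\,\PP(Y_g=0).$$
The left side is at most $2$ by Section \ref{erase}, and both claims follow.
\end{proof}

This completes the proof of Theorem \ref{ineq}. It also proves Theorem \ref{main} (iii), since for equal weights the law of $(\varepsilon(X_t),\varepsilon(Y_t))$ is invariant under permutations of the rays.

\begin{proof}[End of the proof of Theorem \ref{law} (i)]
Perform the construction of Section \ref{erase} with a solution of $(I)$. The pairs
$$\big(\iota_k,\ (W_{\alpha_k+u}-W_{\alpha_k})_{u\le\zeta_k-\alpha_k}\big),\qquad k\ge1,$$
are i.i.d. Given $\iota_k=i$, the path is a Brownian motion stopped when its $i$-th coordinate reaches $-r$. We get the same law by taking i.i.d.\ labels independent of a Brownian motion, and cutting the latter at the times $\tau_{\iota_1\cdots\iota_k}$. Hence $\phi^r_i(W)=m^r_i(t)$.

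Now $\phi^r_i\to\phi_i$ weakly, and
$$\sum_i\|\phi^r_i\|^2/p_i\le2=\sum_i\|\phi_i\|^2/p_i.$$
So the convergence is strong, that is, $m^r_i(t)\to m_i(t)$ in $L^2$ for each $t>0$. By \eqref{back} and dominated convergence, the same holds at the time $\sigma^i_{t,x}$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (ii)}

From now on $N\ge3$. Let $\nu_i(A)=\PP(Y_g\in e_i(A))$ for $A\subset\,]0,\infty[$. By Proposition \ref{zero}, the masses $|\nu_i|$ have sum $1$, and $g^X_T\ne g^Y_T$ a.s. Two solutions on the same ray have the same increments. Therefore, a.s.,
\begin{equation}\label{same}
\{g^Y_T<g^X_T,\ X_T,Y_T\in E_i\}=\{Y_g\in E_i^*,\ X_T\in E_i\},
\end{equation}
and $|Y_T|=|Y_g|+|X_T|$ on this event. It follows that $2p_i|\nu_i|=q_i>0$ and $p_i\int y\,\nu_i(dy)\le\EE|Y_T|<\infty$.

For $k\ge0$, put $\omega=\sqrt{1+k^2}$ and
$$S_i(k)=\int\sin(ky)\,\nu_i(dy),\quad C_i(k)=\int\cos(ky)\,\nu_i(dy),\quad\Psi_i(k)=\int e^{-ky}\nu_i(dy).$$

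\begin{lemma}\label{eq}
For all $i$ and $k\ge0$,
$$(c_i\omega+1)S_i(k)+kC_i(k)=k\sum_{j\ne i}\Psi_j(\omega).$$
\end{lemma}

\begin{proof}
We split $\EE[\sin(k|Y_T|);Y_T\in E_i]=p_ik/\omega^2$ into four parts, and compute each one by Lemma \ref{exit}, with $X$ and $Y$ exchanged if needed.
\begin{itemize}
\item If $g^Y_T<g^X_T$ and $X_T\in E_i$, then \eqref{same} gives the contribution $p_i(S_i(k)+kC_i(k))/\omega^2$.
\item If $g^Y_T<g^X_T$ and $X_T\notin E_i$, then after $g$ the process $|Y|$ is a Brownian motion which must avoid $0$. The semigroup of Brownian motion killed at $0$ multiplies $\sin(ky)$ by $e^{-k^2u/2}$, and $\EE[e^{-k^2(T-g)/2}]=1/\omega$. The contribution is $(1-p_i)S_i(k)/\omega$.
\item If $g^X_T<g^Y_T$ and $X_T\in E_i$, the contribution is $p_i|\nu_i|k/\omega^2$.
\item Let $g^X_T<g^Y_T$ and $X_T\in E_j$ with $j\ne i$. We have
$$\EE\big[\sin(k|Y_T|);\,T-g^Y_T\in du\big]=\tfrac k2e^{-\omega^2u/2}du.$$
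Let $H_x$ be the hitting time of $0$ by a Brownian motion started at $x$. The contribution is
$$p_i\int\nu_j(dx)\int_0^\infty\frac k2e^{-\omega^2u/2}\,\PP(H_x>u)\,du=\frac{p_ik}{\omega^2}\big(|\nu_j|-\Psi_j(\omega)\big).$$
\end{itemize}
Add these, multiply by $\omega^2/p_i$, and use $\sum_j|\nu_j|=1$.
\end{proof}

\begin{proposition}\label{small}
There are constants $a_i>0$ such that $\nu_i(]0,r])\sim a_ir^\beta/\beta$ as $r\to0$.
\end{proposition}

\begin{proof}
The function $F_i=\sum_{j\ne i}\Psi_j-c_iS_i-C_i$ is Lipschitz on $[0,\infty[$. By Lemma \ref{eq},
\begin{equation}\label{F}
F_i(k)=\frac{c_i(\omega-k)+1}k\,S_i(k)+\sum_{j\ne i}\big(\Psi_j(k)-\Psi_j(\omega)\big).
\end{equation}
So $F_i(k)=O(1/k)$ at infinity. Consequently
$$A_i(z)=\frac1{\Gamma(z)}\left(\int_0^1k^{z-1}\big(F_i(k)-F_i(0)\big)dk+\frac{F_i(0)}z+\int_1^\infty k^{z-1}F_i(k)dk\right)$$
is holomorphic in the strip $|\Re z|<1$.

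For real $z\in\,]0,1[$ we have $\Gamma(z)A_i(z)=\int_0^\infty k^{z-1}F_i(k)dk$, and this is positive. Indeed the sum in \eqref{F} is positive. The first term contributes a nonnegative amount, by Fubini's theorem, since the decreasing function $k^{z-2}(c_i(\omega-k)+1)$ has a nonnegative integral against $\sin(ky)$.

Let $M_i(z)=\int y^{-z}\nu_i(dy)$ and $M=\sum_iM_i$. For $-1<\Re z<0$ we have $\Gamma(z)A_i(z)=\int_0^\infty k^{z-1}(F_i(k)-F_i(0))dk$. In this strip the integrals of $\sin ky$, $\cos ky-1$ and $e^{-ky}-1$ against $k^{z-1}dk$ converge absolutely. They equal $\Gamma(z)y^{-z}$ times $\sin\frac{\pi z}2$, $\cos\frac{\pi z}2$ and $1$ respectively. Hence $A_i=M-\Delta_iM_i$ there, and so
\begin{equation}\label{M}
M=\frac1{\Theta-1}\sum_i\frac{A_i}{\Delta_i},\qquad M_i=\frac{M-A_i}{\Delta_i}.
\end{equation}

The first formula continues $M$ holomorphically along the real segment $[0,\beta[$. By Landau's theorem \cite[Chapter II]{Wi}, the Laplace transform of a positive measure is singular at its abscissa of convergence. Therefore the integrals $M_i(z)$ converge, and \eqref{M} holds, for $-1<\Re z<\beta$.

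For real $v\ne0$,
$$\Re\Delta_j(\beta+\mathrm iv)=1+(\Delta_j(\beta)-1)\cosh\frac{\pi v}2>\Delta_j(\beta),$$
so $|\Theta(\beta+\mathrm iv)|<1$. Since $\Theta'(\beta)<0$ and all $A_j(\beta)>0$, there is $a_i>0$ such that $M_i(z)-a_i/(\beta-z)$ extends holomorphically across the line $\Re z=\beta$.

We now use the Wiener--Ikehara theorem \cite[Chapter V]{Wi}: if $H$ is nondecreasing, $\int_0^\infty e^{-su}dH(u)$ converges for $\Re s>1$, and its difference with $a/(s-1)$ extends continuously to $\Re s\ge1$, then $H(u)\sim ae^u$. It applies to $H(u)=\int_{[e^{-u},1]}y^{-1-\beta}\nu_i(dy)$ with $a=a_i$. An integration by parts in $\int_u^\infty e^{-(1+\beta)v}dH(v)$ gives the result.
\end{proof}

If the rays differ, $d(X_T,Y_T)\le r$ implies $|X_T|\le r$. So by \eqref{same},
$$\PP\big(d(X_T,Y_T)\le r\big)=2\sum_ip_i\nu_i(]0,r])+O(r)\sim C'r^\beta.$$
By scaling, the left side equals $1-\EE[e^{-r^2\xi/2}]$, where $\xi=d(X_1,Y_1)^{-2}$. For $0<a<1$, the relation $1-\EE[e^{-s\xi}]\sim cs^a$ at $0$ is equivalent to $\PP(\xi>u)\sim cu^{-a}/\Gamma(1-a)$ at infinity \cite[Corollary 8.1.7]{BGT}. Taking $a=\beta/2$ proves the first assertion of Theorem \ref{main} (ii).

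Let $\mathcal Z$ be the set of common zeros, and put
$$U(r)=\PP\big(\mathcal Z\cap[T,T+r^2]\ne\emptyset\big),\qquad V(r)=\PP(X_T,Y_T\in B_r)=\EE[\mu_T(B_r)^2].$$
By the Cauchy--Schwarz inequality, $V(r)$ is within a factor $N$ of
$$\sum_i\EE[\mu_T(B_r\cap E_i)^2]=2\sum_ip_i\int_{]0,r]}(1-e^{y-r})\,\nu_i(dy).$$
Hence $V(r)\asymp r^{1+\beta}$ as $r\to0$. We claim that $U$ has the same order.

By (F2), a common zero occurs a.s.\ from any starting point, since two solutions which have met move together until they reach $0$. The first common zero is tight, uniformly over starting points in $B_1\times B_1$. To see this, wait until $X$ hits $0$. This time and the position of $Y$ at this time are uniformly tight. From $(0,e_j(y))$, the remaining time is $y^2$ times a finite variable whose law depends only on $j$. By scaling and the Markov property at $T$, we get $U(Kr)\ge V(r)/2$ for a large constant $K$.

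Conversely, apply the strong Markov property at the first common zero after $T$. For large $K$,
$$U(r)/2\le\PP\big(X_{T+r^2},Y_{T+r^2}\in B_{Kr}\big)\le e^{r^2/2}V(Kr).$$
Thus $U(r)\asymp r^{1+\beta}$.

By (F2) and scaling, $\mathcal Z$ is a closed scale invariant regenerative set. By the last estimate it is neither $\{0\}$ nor $[0,\infty[$. It is therefore the closed range of a stable subordinator of some index $a\in\,]0,1[$, and its Hausdorff dimension is $a$ \cite{Be}. For such a set, the law of the overshoot at $T$ gives $U(r)\asymp r^{2(1-a)}$. Hence $a=(1-\beta)/2$. \qed

\section{The dimension of the conditional law}\label{dim}

This section proves Theorem \ref{law} (ii). We first start $X$ from its invariant measure, which makes the problem stationary across scales.

Let $\lambda$ be equal to $p_i$ times the length measure on each $E_i$, so that $\lambda(B_r)=r$. Put $\PP_\lambda=\int Q_x\,\lambda(dx)$. Let $\Pi_x$ be the conditional law of $X$ given $W$ under $Q_x$, and set
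$$\Pi=\int\Pi_x\,\lambda(dx),\qquad\rho_s=\Pi(X_s\in\cdot).$$
Then $\EE[\rho_s]=\lambda$. As for $\mu_s$, the measure $\rho_s$ is a Borel function of $(s,W_{\cdot\wedge s})$.

Let $w(s,t)$ be the largest oscillation of a coordinate of $W$ on $[s,t]$. By \eqref{tr}, $\big||X_t|-|X_s|\big|\le w(s,t)$. Hence, a.s., for all $s\le t$ and $r>0$,
\begin{equation}\label{move}
\rho_s(B_r)\le\rho_t(B_{r+w(s,t)}),\qquad\rho_t(B_r)\le\rho_s(B_{r+w(s,t)}).
\end{equation}
In particular $\rho_s(B_r)\le r+w(0,s)$.

The transition density of WBM from $x$ to $0$, with respect to $\lambda$, is
$$h_u(x)=\sqrt{2/(\pi u)}\;e^{-|x|^2/2u}.$$
Define a probability $\QQ$ by $d\QQ=h_{1-s}(X_s)\,d\PP_\lambda$ on $\cF_s$, for $s<1$. Under $\QQ$ we have the following properties.
\begin{itemize}
\item By reversibility, $(X_{1-u})_{u\le1}$ is a WBM started from $0$.
\item By Girsanov's theorem, $W^i$ is a Brownian motion plus the drift $-1_{\{X_u\in E_i\}}|X_u|(1-u)^{-1}du$.
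\item The law of $W|_{[0,s]}$ has the density $Z_s=\int h_{1-s}\,d\rho_s$ with respect to the Wiener measure.
\end{itemize}

\begin{lemma}\label{rate}
Let $s_n=1-4^{-n}$. There is $\kappa\in[\frac2\pi\sum_ip_i^2,1]$ such that, $\QQ$-a.s.,
$$Z_{s_n}=2^{n\kappa+o(n)},\qquad w(s_n,1)=o(2^{-n}\sqrt n).$$
\end{lemma}

\begin{proof}
Let $\xi_n$ be the path of increments of $W$ on $[s_n,s_{n+1}]$, rescaled to unit time. Under the Wiener measure the $\xi_n$ are i.i.d. Under $\QQ$ they are stationary, by scaling and the Markov property.

They are also ergodic under $\QQ$. Indeed, realize $W$ as in (F1). Then $V$ is still a Brownian motion independent of $X$, and $(\xi_k)_{k\ge n}$ is a function of $(X_{1-u},V_1-V_{1-u})_{u\le4^{-n}}$. So the tail $\sigma$-field is trivial by Blumenthal's law.

We use the following theorem \cite{Ba,AC}. Let a stationary ergodic sequence take values in a Polish space, and suppose that its first $n$ terms have a density $f_n$ with respect to the $n$-th power of a fixed probability. Then $n^{-1}\log f_n$, evaluated along the sequence, converges a.s.\ to the limit of its expectations. This gives the first claim, with
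$$\kappa=\lim_n\frac{\EE_\QQ[\log Z_{s_n}]}{n\log2}.$$
The sequence $2^nw(s_n,1)$ is stationary. It is square integrable, because $\EE_\QQ|X_u|^2=1-u$. The second claim follows. The bound $\rho_s(B_r)\le r+w(0,s)$ gives $Z_{s_n}=O(2^n)$, so $\kappa\le1$.

For the lower bound, put $b_i=p_i\sqrt{2/\pi}$, $\ell=-\log(1-s)$, and
$$F=-\sum_ib_i\int_0^s(1-u)^{-1/2}dW^i_u.$$
Since $\EE_\QQ[|X_u|;X_u\in E_i]=b_i\sqrt{1-u}$, we have $\EE_\QQ[F]=\ell\sum_ib_i^2$. Under the Wiener measure, $\log\EE[e^F]=\frac\ell2\sum_ib_i^2$. By Jensen's inequality,
$$\EE_\QQ[\log Z_s]\ge\EE_\QQ[F]-\log\EE[e^F]=\frac\ell2\sum_ib_i^2.$$
At $s=s_n$ we have $\ell=2n\log2$, and so $\kappa\ge\sum_ib_i^2$.
\end{proof}

Put $\delta=1-\kappa$. Fix $t>0$, let $\mathcal A$ be the event that $X$ has a zero in $]0,t]$, and on $\mathcal A$ write $g=g^X_t$.

\begin{lemma}\label{atzero}
$\PP_\lambda$-a.e.\ on $\mathcal A$, we have $\rho_g(B_r)=r^{\delta+o(1)}$ as $r\to0$.
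\end{lemma}

\begin{proof}
For $u<s<t$ and $A\in\cF_u$, the Markov property and the law of the last zero of reflected Brownian motion give
$$\PP_\lambda(A,\ g\in ds)=\EE_\lambda[1_Ah_{s-u}(X_u)]\,\frac{ds}{\sqrt{2\pi(t-s)}}.$$
So given $g$, the pair $(X,W)$ on $[0,g[$, rescaled to unit time, has law $\QQ$. Put $r_n=2^{-n}\sqrt g$ and $u_n=g-r_n^2$. By Lemma \ref{rate}, a.e.\ on $\mathcal A$,
$$z_n:=\int h_{r_n^2}\,d\rho_{u_n}=r_n^{-\kappa+o(1)},\qquad w(u_n,g)=o(r_n\sqrt n).$$
By \eqref{move} and the form of $h$,
$$\rho_g(B_{r_n})\le\rho_{u_n}(B_{r_n+w(u_n,g)})\le r_ne^{o(n)}z_n.$$
In the other direction, for large $n$,
\begin{align*}
r_nz_n&\le\rho_{u_n}(B_{nr_n})+\sum_{k\ge n}e^{-k^2/2}\big((k+1)r_n+w(0,t)\big)\\
&\le\rho_g(B_{2nr_n})+O(e^{-n^2/3}).
\end{align*}
The lemma follows by monotonicity in $r$.
\end{proof}

\begin{lemma}\label{atend}
$\PP_\lambda$-a.e.\ on $\mathcal A$, we have $\rho_t(B(X_t,r))=r^{\delta+o(1)}$ as $r\to0$.
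\end{lemma}

\begin{proof}
Fix $\eta\in\,]0,1/2[$. We compare $\rho_t(B(X_t,r))$ with the mass of balls under $\rho_g$.

\emph{Upper bound.} After $g$, the process $|X|$ starts like a Bessel process of dimension $3$. So $|X_{g+u}|\ge u^{1/2+\eta}$ for small $u$, and $|X|$ is positive on $]g,t]$. Let $r$ be small, and let $Y$ be a $\Pi$-typical path with $d(Y_t,X_t)\le r$.

If $Y$ has no zero in $[g,t]$, then $|Y_g|\le r$. Otherwise its last zero $g'$ satisfies $|X_{g'}|=|X_t|-|Y_t|\le r$. Then $g'-g\le r^{2/(1+2\eta)}$, and L\'evy's modulus of continuity gives $|Y_g|\le w(g,g')\le r^{1-2\eta}$. Thus, for small $r$,
\begin{equation}\label{up}
\rho_t(B(X_t,r))\le\rho_g(B_{r^{1-2\eta}}).
\end{equation}

\emph{Lower bound.} Let $r=2^{-n}\sqrt t$, and let $I_k=[kr^2,(k+1)r^2[$ for $0\le k<4^n$. Consider the sets of paths
$$P_k=\{Y:|Y_{kr^2}|\le r^{1-\eta}\},\qquad P_{k,i}=P_k\cap\{Y:g^Y_t\in I_k,\ Y_t\in E_i^*\}.$$
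If $\Pi(P_{k,i})>0$, then the minimum of $W^i$ on $[kr^2,t]$ is attained in $I_k$. By the arcsine law this event has probability at most $(4^n-k)^{-1/2}$. It is independent of $\Pi(P_k)$, whose mean is $r^{1-\eta}$. Therefore
$$\sum_{k,i}\PP_\lambda\big(X\in P_{k,i},\ \Pi(P_{k,i})<r^{2\eta}\Pi(P_k)\big)\le Nr^{1+\eta}\sum_k(4^n-k)^{-1/2}\le2N\sqrt t\,r^\eta.$$
This is summable in $n$, so a.e.\ these events do not occur for large $n$.

For large $n$, L\'evy's modulus also bounds the oscillation $w$ on every $I_k$ by $r^{1-\eta}/2$. Choose $k$ with $g\in I_k$, and let $i=\varepsilon(X_t)$. Then $X\in P_{k,i}$, and $\Pi(P_k)\ge\rho_g(B_r)$ by \eqref{move}. Every $\Pi$-typical path $Y$ in $P_{k,i}$ ends at $e_i(W^i_t-W^i_{g^Y_t})$, which is within $r^{1-\eta}$ of $X_t$. Hence, for large $n$,
\begin{equation}\label{low}
\rho_t(B(X_t,r^{1-\eta}))\ge\Pi(P_{k,i})\ge r^{2\eta}\rho_g(B_r).
\end{equation}
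Combine \eqref{up} and \eqref{low} with Lemma \ref{atzero}, and let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{law} (ii)]
Let $\mathcal R=\bigcup_ie_i(]0,R^i_t])$. By \eqref{tr} with $s=0$, the event $\{X_t\in\mathcal R\}$ is contained in $\mathcal A$, up to a $\PP_\lambda$-null set. So Lemma \ref{atend} shows that, a.s., $\rho_t$ has local dimension $\delta$ at $\rho_t$-a.e.\ point of $\mathcal R$. The measure $\mu_t$ is carried by $\mathcal R$, by Theorem \ref{law} (i).

We claim that $\mu_t$ is a.s.\ absolutely continuous with respect to $\rho_t$. Take the Wiener coupling started from $(0,y)$, and make the second path follow the first one after their meeting time $\tau$. The new path is still a solution started from $y$. Hence, in total variation distance,
$$\EE\big\|\mu_t-\Pi_y(X_t\in\cdot)\big\|\le\PP(\tau>t).$$
By (F2) and scaling, the right side tends to $0$ as $y\to0$. So $\mu_t$ is a limit, in total variation and in probability, of the measures $r^{-1}\int_{B_r}\Pi_y(X_t\in\cdot)\,\lambda(dy)$. These are dominated by $r^{-1}\rho_t$, which proves the claim.

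By the differentiation theorem for measures, $\mu_t(B(x,r))/\rho_t(B(x,r))$ has a finite positive limit at $\mu_t$-a.e.\ $x$. So $\mu_t$ has local dimension $\delta$ at $\mu_t$-a.e.\ point.

The upper bound on $\delta$ is in Lemma \ref{rate}. For the lower bound, let $a<\beta$. By Theorem \ref{main} (ii),
$$\PP\big(\mu_t(B(X_t,r))>r^a\big)\le r^{-a}\,\PP\big(d(X_t,Y_t)\le r\big)\longrightarrow0.$$
Hence $\delta\ge a$, and so $\delta\ge\beta$.
\end{proof}

\textbf{Final remarks and open problems.}
Three questions are not settled here.
\begin{itemize}
\item We have no closed form for $\delta$. For equal weights our bounds read
$$\frac2{\pi N}\le1-\delta\le\frac4\pi\arctan\frac1{N-1},$$
and they differ by a factor which tends to $2$ as $N\to\infty$. Is the lower bound on $1-\delta$ asymptotically sharp?
\item For unequal weights, Theorem \ref{main} (iii) gives $\sum_iq_i/p_i$ but not each $q_i$. Since $q_i=2p_i|\nu_i|$, these numbers could be obtained by solving the equations of Lemma \ref{eq}.
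\item Is the support of $\mu_t$ the whole of $\bigcup_ie_i([0,R^i_t])$?
\end{itemize}

\end{document}
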